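\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}

\def \Q {\mathbb{Q}}
\def \C {\mathbb{C}}
\def \PP {\mathbb{P}}
\def \H {\mathcal H}
\def \OO {\mathcal O}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[]{The Finite Type Link-homotopy Invariants of Six Component Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linking numbers of a six component link determine a $6\times6$ matrix
whose square is a scalar. Restricting Milnor's triple linking form to its two
eigenspaces gives twenty link-homotopy invariants of order 14, in closed form,
which detect invertibility. We show that, after one polynomial is inverted,
they and the linking numbers generate all rational finite type link-homotopy
invariants of six component links, and that 14 is the least order of a
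non-trivial one. This answers a question of X.-S. Lin.
\end{abstract}
\maketitle

\section{Introduction}

Up to link-homotopy, a string link with $k$ components is determined by its
Milnor numbers with distinct indices. Habegger and Lin \cite{HL} proved that
two string links have link-homotopic closures exactly when they are related by
conjugations and partial conjugations. Call a rational polynomial in the Milnor
numbers an {\it invariant polynomial} if these moves preserve it, and call it
{\it trivial} if it involves only the linking numbers $l_{ij}$. Give a Milnor
number of length $n$ the degree $n-1$. By \cite{BN}, the invariant polynomials
are the rational finite type link-homotopy invariants, and the degree is the
order.

Mellor and Thurston \cite{MT} showed that all invariant polynomials are trivial
for $k\leq5$, and that some are not for $k\geq9$. Lin \cite{Lin} then found a
non-trivial one for $k=6$. It changes sign when every component is reversed,
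it has degree 22, and its expansion by computer has 113,700 monomials. He asked
whether there is a shorter one, and whether invariant polynomials can classify
links up to link-homotopy.

Our main result describes all invariant polynomials for $k=6$. Let
$a=(a_1,\dots,a_6)$ run over the orderings of $1,\dots,6$, and put
$$\begin{aligned}
p_i&=\frac1{10}\sum_{a_6=i}\sgn(a)\,
l_{a_1a_2}l_{a_2a_3}l_{a_3a_4}l_{a_4a_5}l_{a_5a_1},\\
h_i&=\frac1{2}\sum_{a_6=i}\sgn(a)\,
l_{a_1a_2}l_{a_2a_3}l_{a_3a_4}l_{a_4a_5}l_{a_5a_6}l_{a_6a_1}.
\end{aligned}$$
These are signed sums of 12 pentagons and of 60 hexagons. The matrix $T$ with
entries
$$T_{ii}=h_i,\qquad T_{ij}=2p_il_{ij}\quad(i\neq j)$$
turns out to satisfy $T^2=\delta I$ for a polynomial $\delta$. Let $\nu$ be
the alternating trilinear form whose coefficients, for $r<s<t$, are
\begin{equation}\label{nu}
\nu(rst)=2\mu(rst)+l_{rs}l_{rt}-l_{rs}l_{st}+l_{rt}l_{st},
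\end{equation}
where $\mu(rst)$ is the triple linking number as normalized in \cite{Lin}. Set
\begin{equation}\label{Phi}
\Phi(x,y,z)=\delta\,\nu(x,y,z)+\nu(Tx,Ty,z)+\nu(Tx,y,Tz)+\nu(x,Ty,Tz).
\end{equation}
We prove the following about the twenty coefficients $\Phi(rst)$ of this form.
\begin{enumerate}
\item They are invariant polynomials of degree 14, and they change sign when
every component is reversed (Theorem \ref{invariant}).
\item Every invariant polynomial for $k=6$ is a polynomial in the $l_{ij}$,
the $\Phi(rst)$ and $1/\delta$. For generic linking numbers, the $l_{ij}$ and
$\Phi$ determine the link-homotopy class up to finitely many possibilities
(Theorem \ref{generation}).
\item For $k=6$, every invariant polynomial of degree less than 14 is trivial.
In degree 14 the $\Phi(rst)$ are a basis modulo the trivial ones
(Theorem \ref{minimal}).
\item For any $k\geq6$, the invariant polynomials in the $l_{ij}$ and
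$\mu(rst)$ are generated over $\Q(l_{ij})$ by the $\Phi(rst)$ of the six
component sublinks (Theorem \ref{allk}).
\end{enumerate}
No computer calculation is used.

The idea comes from Dehn surgery. If the diagonal of the linking matrix is
filled in so that the matrix has corank 3, the corresponding surgery has first
Betti number 3, and its triple cup product is an invariant of the link. Corank
3 imposes six conditions on a symmetric matrix, which explains why six
components are needed. For $k=6$ there are generically two solutions, defined
over $\Q(\sqrt\delta)$, and their kernels are the eigenspaces of $T$. An
irrational solution gives no manifold, but the formula for the cup product
still gives an invariant.

The translation formulas of Lemma \ref{translation}, and the plan of looking
for vectors annihilated by the translations, are Lin's. The problem of
completing a symmetric matrix to low rank along its diagonal is classical in
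factor analysis. There $p_i$ is Kelley's {\it pentad} (see \cite{DSS}), and
the existence of two completions of rank 3 in size 6 goes back to Wilson and
Worcester \cite{WW}. For explicit link-homotopy classifications with four
components, see \cite{Le,KM}.

We do not settle the larger problem behind Lin's construction, whether finite
type invariants detect the invertibility of knots; see \cite{DK,Ku}. Also, (3)
is a statement about six components. For polynomials in the $l_{ij}$ and
$\mu(rst)$ with $k$ unrestricted, we show only that the least non-trivial
degree lies between 11 and 14.

\section{Partial Conjugation and the Longer Milnor Numbers}

Let $\H(k)$ be the group of link-homotopy classes of string links with $k$
components, and let $\H(k)_n$ be its lower central series, so that
$\H(k)_k=1$. For each $i$, deleting the $i$-th component gives a splitting
$\H(k)=\H(k-1)\ltimes RF(k-1)$, where $RF(k-1)$ is the reduced free group on
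generators $x_j$, $j\neq i$. A partial conjugation replaces $\theta g$ by
$\theta hgh^{-1}$, for $\theta\in\H(k-1)$ and $g,h\in RF(k-1)$.

Write $L=(l_{ij})$, with $l_{ii}=0$. We allow complex entries, and
{\it generic} means outside a proper algebraic subset. Let $e_i$ be the
standard basis of $\C^k$ and $e^i$ the dual basis. We regard the numbers
$\mu(rst)$, $r<s<t$, as the coefficients of an alternating trilinear form
$\mu$ on $\C^k$. For $i\neq j$ put
$$\mathbf i^j=e^i\wedge e^j\wedge\sum_m l_{im}e^m .$$

\begin{lm}[{\cite[Section 2]{Lin}}]\label{translation}
Conjugations and partial conjugations fix $L$ and add to $\mu$ integer
combinations of the forms $\mathbf i^j$. Each $\mathbf i^j$ is realized by a
partial conjugation. Modulo such combinations, reversing every component takes
the form $\nu$ of \eqref{nu} to $-\nu$.
\end{lm}

Thus a polynomial in the $l_{ij}$ and $\mu(rst)$ is invariant if and only if
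its derivative in each direction $\mathbf i^j$ vanishes. Call a trivector
$\Omega\in\Lambda^3\C^k$ {\it admissible} if every $\mathbf i^j$ annihilates
it, that is, if
\begin{equation}\label{adm}
\sum_m l_{im}\Omega_{ijm}=0\qquad\text{for all $i\neq j$.}
\end{equation}

We now turn to the Milnor numbers of length $n\geq4$. They are linear
coordinates on $(\H(k)_{n-1}/\H(k)_n)\otimes\Q$. This is the space of trivalent
trees with $n$ distinctly labeled leaves, modulo the AS and IHX relations
\cite{BN}. We write $\langle u,w\rangle$ for the tree obtained by joining the
roots of two Lie monomials. A commutator $w$ in the $i$-th copy of $RF(k-1)$
corresponds to $\langle x_i,w\rangle$.

Let $h$ be a commutator of length $n-2$ in distinct generators, with Lie
monomial $u$. The class of $g$ in the abelianization of $RF(k-1)$ is
$\sum_j l_{ij}x_j$. So partial conjugation by $h$ fixes the shorter Milnor
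numbers and translates those of length $n$, up to sign, by
\begin{equation}\label{long}
\sum_j l_{ij}\,\langle u,[x_i,x_j]\rangle,
\end{equation}
where $j\neq i$ runs over the labels not occurring in $u$.

\begin{lm}\label{span}
Let $k=6$ and $n=4,5$ or $6$. For generic $L$, the vectors \eqref{long} span
the space of trees with $n$ leaves.
\end{lm}

\begin{proof}
Assume that all $l_{ij}\neq0$, and let $\tau$ be a linear form which vanishes
on the vectors \eqref{long}. For $n=6$ each such vector is a non-zero multiple
of one tree, and every tree occurs. So $\tau=0$.

For $n=5$, fix a label $m$. For an ordering of the other five labels put
$$c(a,b,d,e,f)=l_{ab}l_{de}\,\tau\langle[[x_a,x_b],x_m],[x_d,x_e]\rangle .$$
By AS and \eqref{long}, this is alternating in $d,e,f$ and also in $a,b,f$.
Hence it is alternating in all five labels, and it is unchanged when $(a,b)$
and $(d,e)$ are exchanged. But AS shows that this exchange reverses its sign.
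So $\tau=0$.

For $n=4$ and an ordering $(a,b,c,d,e,f)$ of all six labels, put
$$\theta(ab;e,f)=\sgn(a,b,c,d,e,f)\,l_{ab}l_{cd}\,
\tau\langle[x_a,x_b],[x_c,x_d]\rangle .$$
This is symmetric in $a,b$, antisymmetric in $e,f$, and equal to
$\theta(cd;e,f)$. By \eqref{long},
$$\theta(ab;d,e)+\theta(ab;e,f)+\theta(ab;f,d)=0 .$$
Consider the hypersimplex whose vertices are the three element subsets of
$\{1,\dots,6\}$. Its edges join $abe$ to $abf$, and its two-dimensional faces
are the triangles $(abd,abe,abf)$ and their images under complementation. We
have just seen that $\theta$ is a 1-cochain which is odd under complementation
and closed on the first kind of triangle. So it is a cocycle on a convex
polytope, and
$$\theta(ab;e,f)=\gamma(abe)-\gamma(abf)$$
for a function $\gamma$ which is odd under complementation. With
$m_{ij}=1/l_{ij}$, the IHX relation says that for each pair $e,f$
\begin{equation}\label{ihx}
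\sum m_{ab}m_{cd}\,\bigl(\gamma(abe)-\gamma(abf)\bigr)=0,
\end{equation}
summed over the three pairings $ab|cd$ of the other four labels.

It is enough to find one value of $(m_{ij})$, with zeros allowed, for which
\eqref{ihx} forces $\gamma=0$. Take $m_{ij}=1$ for
$ij=12,13,23,45,46,56,14,24,35$, and $m_{ij}=0$ otherwise. Let $g=\gamma(123)$.
The nine equations with $e\leq3<f$ give $\gamma(abf)=g$ for $a,b\leq3<f$,
except that $\gamma(136)=\gamma(236)=3g$. The equation for the pair $5,6$ then
reads
$$0=\gamma(135)-\gamma(136)+\gamma(235)-\gamma(236)=-4g .$$
So $\gamma=0$.
\end{proof}

\begin{thm}\label{short}
For $k=6$, every invariant polynomial involves only the $l_{ij}$ and the
$\mu(rst)$.
\end{thm}

\begin{proof}
Suppose the longest Milnor numbers which occur have length $n\geq4$. The
polynomial is unchanged by integer combinations of the translations
\eqref{long}, hence by all combinations. By Lemma \ref{span} it is independent
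of the numbers of length $n$ for generic $L$, and therefore for all $L$. This
is a contradiction.
\end{proof}

\section{Construction of the Invariant}

Admissible trivectors arise as follows.

\begin{lm}\label{kernel}
Let $D$ be a diagonal matrix. If $x,y,z\in\ker(L+D)$, then
$x\wedge y\wedge z$ is admissible.
\end{lm}

\begin{proof}
On $\ker(L+D)$, the form $\sum_m l_{im}e^m$ is a multiple of $e^i$. So
$\mathbf i^j$ restricts to zero.
\end{proof}

Now let $k=6$, and let $T$ be the matrix defined in the introduction.

\begin{lm}\label{square}
We have $\tr T=0$ and $T^2=\delta I$, where $\delta$ is a non-zero polynomial
of degree 12.
\end{lm}

\begin{proof}
A 6-cycle is an odd permutation. So a given hexagon occurs in $h_i$ and $h_j$
with the same sign if $i$ and $j$ are at distance 2 on it, and with opposite
signs if they are at distance 1 or 3. In particular $\sum h_i=0$.

For $i\neq j$, the $(i,j)$ entry of $T^2$ is $2p_i$ times
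\begin{equation}\label{identity}
(h_i+h_j)\,l_{ij}+2\sum_{m\neq i,j}l_{im}l_{mj}\,p_m .
\end{equation}
A hexagon $(m,j,a,b,c,i)$ contributes
$$2\sgn(m,j,a,b,c,i)\;l_{im}l_{mj}\cdot l_{ja}l_{ab}l_{bc}l_{ci}l_{ij}$$
to the first term. This is canceled by the pentagon $(j,a,b,c,i)$ of $p_m$,
whose sign is $\sgn(j,a,b,c,i,m)$. The remaining pentagons of $p_m$ have the
form $(i,m',j,a,b)$, and their contributions cancel in pairs under the exchange
of $m$ and $m'$. So \eqref{identity} vanishes and $T^2$ is diagonal. It
commutes with $T$, whose off-diagonal entries are non-zero polynomials, so it
is scalar.

Finally, let $L$ be the adjacency matrix of the hexagon $(1,\dots,6)$. Then
$p_i=0$ and $h_i=(-1)^i$, so $\delta=1$.
\end{proof}

When $\delta\neq0$, the eigenspaces $E_\pm$ of $T$ for the eigenvalues
$\pm\sqrt\delta$ have dimension 3. If also every $p_i\neq0$, then
\begin{equation}\label{diag}
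E_\pm=\ker(L+D_\pm),\qquad
D_\pm=\operatorname{diag}\left(\frac{h_i\mp\sqrt\delta}{2p_i}\right).
\end{equation}

\begin{thm}\label{invariant}
The coefficients $\Phi(rst)$ of the form \eqref{Phi} are non-trivial invariant
polynomials of degree 14. They change sign when every component is reversed.
\end{thm}

\begin{proof}
Let $L$ be generic, and evaluate \eqref{Phi} on eigenvectors with eigenvalues
$\epsilon_1\sqrt\delta$, $\epsilon_2\sqrt\delta$, $\epsilon_3\sqrt\delta$. The
result is the value of $\nu$ multiplied by
$\delta(1+\epsilon_1\epsilon_2+\epsilon_1\epsilon_3+\epsilon_2\epsilon_3)$.
Hence
\begin{equation}\label{proj}
\Phi=4\delta\,\nu\quad\text{on }\Lambda^3E_+\oplus\Lambda^3E_-,
\end{equation}
and $\Phi$ vanishes on the mixed summands of $\Lambda^3(E_+\oplus E_-)$. By
\eqref{diag} and Lemma \ref{kernel}, $\Phi$ is unchanged when $\mathbf i^j$ is
added to $\mu$. This is a polynomial identity, so it holds for all $L$. Lemma
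\ref{translation} now gives the invariance and the change of sign.

If $L$ is the adjacency matrix of a hexagon on which $r,s,t$ are alternate
vertices, then $T$ is diagonal and $\Phi(rst)=8\mu(rst)$. So $\Phi(rst)$ is
non-trivial.
\end{proof}

To see that nothing has been missed, we single out the sixth component. Let
$L'$ be the upper left $5\times5$ block of $L$, and let
$v=\sum_{j\leq5}l_{6j}e^j$. For $a\in\C^5$, let $\sigma(a)$ be the 2-form on
$\C^5$ with coefficients $(a_i-a_j)l_{ij}$, and let $\Sigma$ be the space of
these forms. The {\it slice} of a trivector $\Omega$ is the bivector
$\omega\in\Lambda^2\C^5$ with $\omega_{ij}=\Omega_{6ij}$. The equations
\eqref{adm} with $i=6$ or $j=6$ say that
\begin{equation}\label{slice}
\omega\text{ is annihilated by $\Sigma$ and by all the forms }v\wedge\xi .
\end{equation}

\begin{lm}\label{rank}
For generic $L$:

1) $\Sigma$ has dimension 4 and contains only finitely many decomposable forms
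up to scale;

2) the space of admissible trivectors is $\Lambda^3E_+\oplus\Lambda^3E_-$, and
taking slices maps it isomorphically onto the space of solutions of
\eqref{slice}.
\end{lm}

\begin{proof}
Statement 1) is an open condition, so we may check it when $L'$ is the
adjacency matrix of a pentagon, with indices taken modulo 5. Put
$y_j=a_j-a_{j+1}$, so that $\sum y_j=0$. The form $\sigma(a)$ is decomposable
when $y_jy_{j+2}=0$ for all $j$. There are five non-zero solutions up to scale.

It follows that for generic $v$ no non-zero $v\wedge\xi$ lies in $\Sigma$. So
the solutions of \eqref{slice} form a space of dimension $10-4-4=2$.

An admissible trivector with zero slice is admissible for $L'$. For the
pentagon, \eqref{adm} reads $\Omega_{i,j,i+1}+\Omega_{i,j,i-1}=0$. Taking
$j=i+1$ shows that $\Omega$ vanishes on consecutive triples, and then $j=i+2$
shows that it vanishes on all the others. So for generic $L$ an admissible
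trivector is determined by its slice. Since $\Lambda^3E_+\oplus\Lambda^3E_-$ is
admissible and two-dimensional, 2) follows.
\end{proof}

\begin{thm}\label{generation}
Every invariant polynomial for $k=6$ can be written as $F(L,\nu)$ and satisfies
$$F(L,\nu)=F\left(L,\frac{\Phi}{4\delta}\right).$$
For generic integral $L$, only finitely many link-homotopy classes have given
values of $L$ and $\Phi$.
\end{thm}

\begin{proof}
By Theorem \ref{short}, $F$ depends only on $L$ and $\nu$. Let $L$ be generic.
By \eqref{proj} and Lemma \ref{rank}, the form $\nu-\Phi/4\delta$ annihilates
all admissible trivectors. So it is a linear combination of the $\mathbf i^j$,
which proves the formula.

For the same reason, $L$ and $\Phi$ determine $\mu$ modulo the rational span of
the $\mathbf i^j$. This leaves finitely many possibilities modulo their integer
span, and so finitely many orbits in $\H(6)/\H(6)_3$. By Lemma \ref{span}, for
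$n=4,5,6$ each fiber of $\H(6)/\H(6)_n\to\H(6)/\H(6)_{n-1}$ with linking matrix
$L$ meets only finitely many orbits. Since $\H(6)_6=1$, we are done.
\end{proof}

For example, Lin's invariant is $\mu\cdot\Omega$ for an admissible $\Omega$
with $\nu\cdot\Omega=2\mu\cdot\Omega$. So it equals $\Phi\cdot\Omega/8\delta$.

\begin{thm}\label{allk}
Let $k\geq6$. Every invariant polynomial in the $l_{ij}$ and $\mu(rst)$ is a
polynomial over $\Q(l_{ij})$ in the coefficients of the forms $\Phi$ of the six
component sublinks.
\end{thm}

\begin{proof}
Let $L$ be generic. By linear algebra and Lemma \ref{rank}, it is enough to
prove the following: if $\mu$ is a combination of the $\mathbf i^j$ on every
set of six indices, then it is such a combination. We use induction on $k$.

The restriction of $\mathbf i^j$ to a set of indices is zero or is the
corresponding form of the sublink. So by induction we may assume
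$\mu=e^k\wedge\alpha$, with $\alpha$ a 2-form on the first $k-1$ indices. Put
$v_i=l_{ki}$. The combinations of the $\mathbf j^k$ and $\mathbf k^j$ are the
forms $e^k\wedge\alpha$ with
\begin{equation}\label{aw}
\alpha_{ij}=(a_i-a_j)\,l_{ij}+(w_i-w_j)\,v_iv_j .
\end{equation}
By Lemma \ref{rank}, our $\alpha$ has this form on every set of five indices.

On a set of four indices, the right side of \eqref{aw} vanishes only if $a$ and
$w$ are constant. It suffices to check this when $v_i=1$ and $(l_{ij})$ is the
adjacency matrix of a path, and there it holds because the path and its
complementary graph are connected.

Subtracting a form \eqref{aw}, we may assume that $\alpha$ vanishes on
$\{1,2,3,4\}$. For each $j>4$, the expression for $\alpha$ on $\{1,2,3,4,j\}$
can then be chosen with only $a_j$ and $w_j$ non-zero. Subtracting these, we
get $\alpha_{ij}=0$ whenever $i\leq4$. For $i,j>4$, consider $\{1,2,3,i,j\}$.
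The form $\alpha$ vanishes when either $i$ or $j$ is omitted, so $a$ and $w$
are constant on this set. Thus $\alpha=0$.
\end{proof}

The next statement gives the topological meaning of $\Phi$. It is presumably
known, and we include a proof to fix the quadratic terms of \eqref{nu}.

\begin{thm}\label{cup}
Let $N$ be obtained by surgery on a link, with rational coefficients forming
the diagonal matrix $D$. Identify $H^1(N;\Q)$ with $\ker(L+D)$ by evaluation on
meridians. Then the triple cup product of $N$ is the restriction of
$\frac12\epsilon\nu$, for a universal sign $\epsilon$.
\end{thm}

\begin{proof}
The restriction of $\nu$ is a link invariant by Lemma \ref{kernel}. Links with
the same linking numbers are related by Borromean moves \cite{MN}. A Borromean
move on the components $r,s,t$ adds $\pm e^r\wedge e^s\wedge e^t$ to $\mu$, and
it adds the same form, up to a universal sign $\epsilon$, to the cup product
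(see \cite{Ma}). So the difference between the cup product and
$\frac12\epsilon\nu$ depends only on $L$ and $D$. Reversing every component
preserves $L$, $D$ and $N$, and reverses all meridians. It therefore changes
the sign of both forms, and the difference is zero.
\end{proof}

So when $\delta$ is a non-zero square and no $p_i$ vanishes, $\Phi$ records the
triple cup products of the two surgeries \eqref{diag}.

\section{Minimality of the Degree}

We keep $k=6$ and the notation $L'$, $v$, $\Sigma$. We first bound the degrees
of the polynomial solutions of \eqref{slice}, and then find what it takes for
such a solution to be a slice.

For a 2-form $\beta$ on $\C^5$, define a bivector $b(\beta)$ by the
$10\times10$ determinant
$$\alpha(b(\beta))=\frac1{l_{56}}
\det\bigl(\sigma(e_1),\dots,\sigma(e_4),\,v\wedge e^1,\dots,v\wedge e^4,\,
\beta,\,\alpha\bigr).$$
The determinant vanishes when $l_{56}=0$, since the forms
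$v\wedge e^1,\dots,v\wedge e^4$ are then dependent. So $b(\beta)$ is a
polynomial solution of \eqref{slice}, of degree 3 in $v$ and degree 4 in $L'$.

\begin{lm}\label{cubic}
Let $\omega\neq0$ be a solution of \eqref{slice} which is polynomial in $L'$
and $v$, and homogeneous of degree $e$ in $v$. Then $e\geq3$. If $e=3$, then
$\omega=b(\beta)$ with $\beta$ polynomial in $L'$.
\end{lm}

\begin{proof}
Fix a generic $L'$, and let $A$ be the six-dimensional space of bivectors
annihilated by $\Sigma$. Contraction with $v$ is a map from $A\otimes\OO$ to
the rank 4 bundle $F=\Omega^1_{\PP^4}(2)$ on the projective space of the
covectors $v$. Let $\mathcal K$ be its kernel. The solutions of degree $e$ are
the sections of $\mathcal K(e)$.

The map fails to be onto exactly when some non-zero $v\wedge\xi$ lies in
$\Sigma$. By Lemma \ref{rank} this happens on finitely many lines, so in the
expected codimension $6-4+1=3$. Hence the Buchsbaum--Rim complex \cite{BR} is
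exact. Since $\det F=\OO(3)$, it gives
$$0\longrightarrow T_{\PP^4}(-5)\longrightarrow\OO(-3)^{6}
\longrightarrow\mathcal K\longrightarrow0 .$$
All twists of $T_{\PP^4}$ have vanishing $H^1$, and $H^0(T_{\PP^4}(-2))=0$. So
there are no solutions with $e<3$, and those with $e=3$ form a space of
dimension 6.

Next we claim that, for $L'$ outside a subset of codimension 2, we have
$\dim\Sigma=4$, and $b(\beta)$ vanishes for all $v$ only if $\beta\in\Sigma$.
The first condition fails only when the graph of non-zero entries of $L'$ is
disconnected, which has codimension 4. Suppose that it holds, that
$\beta\notin\Sigma$, and that $b(\beta)=0$ for all $v$. Then for every $v$ some
non-zero $v\wedge\xi$ lies in $\Sigma+\C\beta$. So the decomposable forms in
$\PP(\Sigma+\C\beta)$ make up a family of lines covering $\PP^4$, which has
dimension at least 3. Those in $\PP(\Sigma)$ therefore include a surface, and
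the five $4\times4$ Pfaffians of $\sigma(a)$ have a common non-constant factor
as polynomials in $a$. The $j$-th Pfaffian does not involve $a_j$, so one of
them must vanish identically. For $j=5$ this means
$l_{12}l_{34}=l_{13}l_{24}=l_{14}l_{23}$, which has codimension 2. This proves
the claim.

Let $Q$ be the module over $\C[L']$ of polynomial 2-forms modulo
$\sigma(e_1),\dots,\sigma(e_4)$. It has rank 6 and projective dimension one,
and it is locally free outside codimension 4, so it is reflexive. By the claim
and the dimension count, a solution with $e=3$ is $b(\beta)$ for a section
$\beta$ of $Q$ which is regular outside codimension 2. Hence $\beta\in Q$.
\end{proof}

\begin{lm}\label{pentad}
Let $\Omega$ be an admissible trivector depending polynomially on $L$, whose
slice $\omega$ is homogeneous of degree 3 in $v$. Then $p_6$ divides $\omega$.
\end{lm}

\begin{proof}
We first recall why the hypersurface $p_6=0$ is the closure of the set of
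matrices $l_{ij}=t_it_j(q_i+q_j)$, $1\leq i\neq j\leq5$. These are the
off-diagonal parts of the general symmetric matrices of rank 2. Such matrices
form a family of dimension 9, and their diagonal entries are determined by the
others through the $3\times3$ minors. So the closure is a hypersurface. Writing
$l_{ij}=u_i\cdot u_j$ with $u_i\in\C^2$ exhibits $p_6$ as an alternating
multilinear function of five symmetric $2\times2$ matrices $u_iu_i^{t}$, so
$p_6$ vanishes on it. Finally, $p_6$ is irreducible: its factors involve
disjoint sets of variables, and $S_5$ acts primitively on the ten variables.

Rescaling the basis reduces us to $t_i=1$. So let $l_{ij}=q_i+q_j$ with $q$
generic. We must show that $\omega=0$ for all $v$. Regard covectors as
functions on $\{1,\dots,5\}$, multiplied pointwise. Then
$$\sigma(a)=aq\wedge1+a\wedge q .$$
Multiply equation \eqref{adm} by $q_iq_j^2$ and sum over $i,j\leq5$. The terms
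with $m\leq5$ cancel by antisymmetry, and we obtain a further condition:
\begin{equation}\label{extra}
(qv\wedge q^2)(\omega)=0 .
\end{equation}

Let $x$ be the vector defined by $\xi(x)=\det(1,q^2,v,qv,\xi)$. It is
annihilated by $1$, $q^2$, $v$ and $qv$. It follows directly that
$\omega_0=x\wedge qx$ satisfies \eqref{slice} and \eqref{extra}. Note that
$\omega_0$ has degree 4 in $v$. We need two facts:
\begin{itemize}
\item[(a)] for generic $v$, the solutions of \eqref{slice} and \eqref{extra}
form a space of dimension at most one;
\item[(b)] $\omega_0$ vanishes only for $v$ in a subset of codimension at
least 2.
\end{itemize}
Both are open conditions on $q$, so we may check them when the $q_i$ are the
five fifth roots of unity.

For (a), take $v=q^3$. Modulo $v$, the forms $\sigma(q),\dots,\sigma(q^4)$ and
$qv\wedge q^2$ become
$$q^2\wedge1,\quad q^2\wedge q,\quad q^4\wedge1,\quad q^4\wedge q,\quad
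q^4\wedge q^2 .$$
These are five independent elements of a six-dimensional space.

For (b), if $\omega_0=0$ then $x$ has at most one non-zero coordinate. Its
coordinates add up to zero, so $x=0$. For $v=\sum c_mq^m$, this means that the
vectors $(c_1,c_3,c_4)$ and $(c_0,c_2,c_3)$ are dependent, which has
codimension 2.

By (a), $\omega$ is a rational multiple of $\omega_0$, and by (b) the
multiplier is a polynomial in $v$. Since $\omega$ has degree 3 and $\omega_0$
has degree 4, we get $\omega=0$.
\end{proof}

\begin{thm}\label{minimal}
For $k=6$, every invariant polynomial of degree less than 14 is trivial. The
twenty $\Phi(rst)$ are a basis of the invariant polynomials of degree at most
14, modulo the trivial ones.
\end{thm}

\begin{proof}
By Theorem \ref{short} we need only consider polynomials in the $l_{ij}$ and
$\mu(rst)$. Grade them by the degree in $\mu$, and by the numbers
$n_1,\dots,n_6$ of occurrences of the six indices. The homogeneous components
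of an invariant polynomial are invariant, and so are its partial derivatives in
the $\mu(rst)$. So it suffices to treat the invariants $\mu\cdot\Omega$ which
are linear in $\mu$. Indeed, once we know that these have degree at least 12 in
$L$, it follows that a component which is not linear in $\mu$ is trivial or has
degree at least 16.

Let $\mu\cdot\Omega\neq0$ be homogeneous, with $\Omega$ of degree $d\leq12$.
Then $\sum n_i=2d+3\leq27$, so some $n_i\leq4$. Equations \eqref{adm} are
symmetric in the indices, so we may assume $n_6\leq4$. The slice $\omega$ is
non-zero by Lemma \ref{rank}, and it has degree $n_6-1$ in $v$. By Lemma
\ref{cubic}, $n_6=4$. By Lemma \ref{pentad}, $\omega/p_6$ is a polynomial
solution of \eqref{slice}, and Lemma \ref{cubic} gives
$$\omega=p_6\,b(\beta).$$
Hence $d\geq5+4+3=12$, and $\beta$ is constant.

Thus the invariants with $d=12$ and $n_6=4$ form a space of dimension at most
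10. The part of $\Phi(rst)$ which is linear in $\mu$ is non-zero, with
$n_r=n_s=n_t=5$ and the other $n_i$ equal to 4. So these twenty invariants are
linearly independent, and the ten with $r,s,t\leq5$ span that space. The same
holds with any other index in place of 6.
\end{proof}

We end with the bound for arbitrary $k$ stated in the introduction. Among all
$k$, choose a non-zero homogeneous admissible $\Omega$ of least degree $d$, and
discard the indices with $n_i=0$. Its slice at the index $k$ is non-zero, since
otherwise the coefficients of $\Omega$ as a polynomial in the $l_{kj}$ would be
admissible of smaller degree. By \eqref{adm} the slice cannot be independent of
the $l_{kj}$. If it were linear in them, say
$\Omega_{kij}=\sum_m A_{ijm}l_{km}$, then \eqref{adm} would make $A$ an
admissible trivector of degree $d-1$. So every $n_i\geq3$, and $2d+3\geq3k$.
Together with Theorem \ref{minimal}, this shows that a non-trivial invariant
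polynomial in the $l_{ij}$ and $\mu(rst)$ has degree at least 11. If there is
one of degree less than 14, there is one with seven or eight components.

\end{document}
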